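# Nested Codebooks at High Resolution: A Zador Theorem for Sequences and the Suboptimality of Greedy Quantization

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantization sequence is a list of points whose first $N$ terms serve as a codebook for every $N$. Luschgy and Pagès asked whether greedy sequences have the smallest asymptotic error constant among all sequences. We show that they do not, and we determine the smallest constant on the line. In every dimension, the best constant for sequences equals Zador's constant for unconstrained codebooks times a factor that does not depend on the source. For $p$th-power distortion on the line, this factor is exactly $(1-2^{-p})/(p\ln^{p+1}2)$. For continuous positive densities on an interval, it is attained by companding a logarithmic sequence. Under squared error the optimal loss is 0.52 dB, while every greedy sequence for the uniform source loses more than 1 dB at infinitely many resolutions. We also prove that the squared-error factor exceeds one in every dimension and tends to one as the dimension grows.

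## I. Introduction

Consider a quantizer whose codebook may grow but may never be revised. This happens when facilities are opened one at a time, or when a cubature rule must reuse its earlier function values. The designer chooses one sequence $a_1,a_2,\ldots$, and its first $N$ points must form a good codebook for all large $N$.

Without this constraint, the least $p$th-power distortion of $N$ points in $\mathbb R^d$ is asymptotic to a constant times $N^{-p/d}$. Sequences can achieve the same order. The standard construction is *greedy*: each new point reduces the distortion as much as possible. Luschgy and Pagès [6, Open question 2] asked whether greedy sequences also give the lowest value of $\limsup_N N^{p/d}D_N$ among all sequences, where $D_N$ is the distortion of the first $N$ points. This paper answers that question and studies the lowest value.

### A. Summary of Main Contributions

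Our first result is the exact constant for the uniform source on an interval. Nesting multiplies the optimal distortion by

$$
\kappa_p=\frac{1-2^{-p}}{p\,(\ln 2)^{p+1}} . \tag{1}
$$

The converse compares the entropy gained with the distortion removed when a gap is split. It applies to all sequences and all $p>0$.

Second, every greedy sequence for this source has a strictly larger constant, for every $p>0$. The answer to the question of Luschgy and Pagès is therefore negative.

Third, we prove a Zador theorem for sequences. In every dimension and for every norm, the cost of nesting is a factor $\kappa_{d,p}$ that is the same for all sources satisfying the usual moment condition. In particular, (1) is the exact cost for all such sources on the line.

Finally, under squared error $1<\kappa_{d,2}\le\Gamma(2+2/d)$. We do not determine $\kappa_{d,p}$ for $d\ge2$, and our counterexample to greedy optimality is one-dimensional.

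### B. Related Work

High-resolution analysis and companding go back to Bennett [1] and to Panter and Dite [2]. The multidimensional theory is due to Zador [3], Bucklew and Wise [4], and Graf and Luschgy [5]. We borrow their reduction to piecewise constant densities and their device of adding points along the walls of cubes. Our tail estimate is a nested form of Pierce's [13].

Brancolini, Buttazzo, Santambrogio and Stepanov [8] compared greedy placement with unconstrained placement for $p=1$. Luschgy and Pagès [6] proved that greedy sequences have the optimal order under mild assumptions, and compared them with other constructions, including concatenations of optimal codebooks. Further bounds appear in [7]. Mettu and Plaxton [10] gave constant-factor guarantees for nested medians in metric spaces. To our knowledge, the best constant over all sequences has not previously been determined for any finite $p$.

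The closest exact result concerns the longest gap. De Bruijn and Erdős [9] showed that, for any sequence on a circle of length one, $N$ times the longest gap has upper limit at least $1/\ln2$. Equality holds for $\log_2(2n-1)\bmod 1$. We use their sequence, and their constant is the limit of $\kappa_p^{1/p}$ as $p\to\infty$.

Entropy has been used before to study interval splitting, for example by Slud [11]. The proof of Lemma 1 uses the sign-change method of Karlin and Novikoff [12].

### C. Structure of Paper

Section II states the problem. Section III solves the univariate case, and Section IV treats greedy sequences. Section V extends the theory to general sources in any dimension. Section VI bounds the cost of nesting in higher dimensions, and Section VII concludes. The longer proofs are in the appendices.

## II. Ordinary and Nested Quantization

### A. Definitions

Fix a norm on $\mathbb R^d$ and an exponent $p>0$, and put

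$$
s=\frac pd,\qquad q=\frac1{1+s}.
$$

Thus $sq=1-q$. For a finite measure $\mu$ and a nonempty finite set $\alpha$, the *distortion* is

$$
D(\alpha;\mu)=\int\operatorname{dist}(x,\alpha)^p\,d\mu(x).
$$

We write $f$ for the density of the absolutely continuous part of $\mu$, and $\|f\|_q=(\int f^q)^{1/q}$. The uniform distribution on $[0,1]^d$ is denoted by $U$. Our only assumption on the source is

**(M)** $\int|x|^{p+\delta}\,d\mu<\infty$ for some $\delta>0$.

Zador's theorem [5, Thm. 6.2] states that, for $p\ge1$ and under (M),

$$
\lim_{N\to\infty}N^s\inf_{\#\alpha\le N}D(\alpha;\mu)=Q_{d,p}\|f\|_q, \tag{2}
$$

where $0<Q_{d,p}<\infty$ depends only on $d$, $p$ and the norm. We assume $p\ge1$ whenever $Q_{d,p}$ appears with $d\ge2$.

On the line, a gap of length $g$ between two codepoints has distortion $c_pg^{p+1}$ under Lebesgue measure, where

$$
c_p=\frac1{(p+1)2^p}.
$$

Hence (2) holds for $U$ with $Q_{1,p}=c_p$, for every $p>0$.

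### B. Problem Statement

For a sequence $a=(a_n)_{n\ge1}$, let $D_N(a;\mu)=D(\{a_1,\ldots,a_N\};\mu)$. We seek

$$
S(\mu)=\inf_a\ \limsup_{N\to\infty}N^sD_N(a;\mu).
$$

The *cost of nesting* is $\kappa_{d,p}=S(U)/Q_{d,p}$.

A sequence is *greedy* if, for every $N\ge0$, the point $a_{N+1}$ minimizes $D(\{a_1,\ldots,a_N,\xi\};\mu)$ over $\xi$. The question in [6] is whether greedy sequences attain $S(\mu)$.

## III. Univariate Quantization Sequences

In this section and the next, $d=1$, so that $s=p$ and $q=1/(p+1)$.

### A. The Converse

Each new point splits a gap. The following lemma says that, for a given gain in entropy, bisection removes the least distortion. Let $h(\theta)=-\theta\ln\theta-(1-\theta)\ln(1-\theta)$.

**Lemma 1.** For $p>0$ and $0\le\theta\le1$,

$$
1-\theta^{p+1}-(1-\theta)^{p+1}\ \ge\ (1-2^{-p})\left(\frac{h(\theta)}{\ln2}\right)^{p+1}.
$$

*Proof.* See Appendix A. ∎

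**Theorem 2.** Every sequence satisfies $\limsup_N N^pD_N(a;U)\ge c_p\kappa_p$.

*Proof.* Move each point outside $[0,1]$ to the nearer endpoint, and add both endpoints to every codebook. Neither change increases the distortion. Let $g_i$ be the gap lengths after $N$ insertions, and set

$$
M_N=\sum_i g_i^{p+1},\qquad H_N=-\sum_i g_i\ln g_i .
$$

Then $D_N\ge c_pM_N$. It suffices to show that $c\ge\kappa_p$ whenever $M_N\le cN^{-p}$ for all large $N$.

Jensen's inequality gives $\ln M_N\ge-pH_N$, and therefore

$$
H_N\ge\ln N-O(1). \tag{3}
$$

Suppose the $k$th point splits a gap of length $g$ in proportions $\theta$ and $1-\theta$. A repeated point corresponds to $\theta=0$. Then

$$
H_k-H_{k-1}=g\,h(\theta),\qquad
\Delta_k:=M_{k-1}-M_k=g^{p+1}\bigl(1-\theta^{p+1}-(1-\theta)^{p+1}\bigr).
$$

By Lemma 1, $H_k-H_{k-1}\le A\Delta_k^q$, where $A=(1-2^{-p})^{-q}\ln2$. Since $H_0=0$ and $pq=1-q$, Hölder's inequality yields

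$$
H_N\le A\sum_{k=1}^N\Delta_k^q
\le A\Bigl(\sum_{k=1}^Nk^p\Delta_k\Bigr)^{q}\Bigl(\sum_{k=1}^N\frac1k\Bigr)^{1-q}. \tag{4}
$$

Summation by parts gives

$$
\sum_{k=1}^Nk^p\Delta_k\le\sum_{k=0}^{N-1}\bigl((k+1)^p-k^p\bigr)M_k\le cp\ln N+O(1).
$$

Insert this in (4), compare with (3), and divide by $\ln N$. In the limit, $1\le A(cp)^q$, which is $c\ge\kappa_p$. ∎

The proof also applies to any chain of measurable partitions of $[0,1]$ obtained by splitting one cell at a time, even if all reconstruction points are chosen afresh at each step. The reason is that a cell of measure $g$ has distortion at least $c_pg^{p+1}$.

### B. An Optimal Companded Sequence

Let $u_n$ be the fractional part of $\log_2(2n-1)$.

**Theorem 3.** Let $\mu$ have a continuous, strictly positive density $f$ on $[0,1]$. Define

$$
w(x)=\frac{\int_0^xf^q}{\int_0^1f^q},\qquad a_n=w^{-1}(u_n).
$$

Then $N^pD_N(a;\mu)\to c_p\kappa_p\|f\|_q$. In particular, $S(U)=c_p\kappa_p$ and $\kappa_{1,p}=\kappa_p$.

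*Proof.* Each odd number below $2N$ has exactly one multiple by a power of two in $[N,2N)$. Thus $u_1,\ldots,u_N$ are the fractional parts of $\log_2k$ for $N\le k<2N$. Together with the endpoint $1$, they cut $[0,1]$ into gaps of lengths $g_k=\log_2(1+1/k)$. Consequently

$$
\sum_{k=N}^{2N-1}g_k^{p+1}\sim(\ln2)^{-(p+1)}\int_N^{2N}x^{-(p+1)}\,dx=\kappa_pN^{-p}.
$$

Put $I=\int_0^1f^q$. Under $w^{-1}$, a gap of length $g_k$ becomes an interval of length $(1+o(1))\,g_kI/f(x)^q$, where $x$ is any of its points. This holds uniformly in $k$. The distortion of that interval is

$$
(1+o(1))\,c_p\,f(x)\left(\frac{g_kI}{f(x)^q}\right)^{p+1}=(1+o(1))\,c_p\|f\|_q\,g_k^{p+1}.
$$

The last interval lacks a codepoint at $1$, which changes the total by $O(N^{-p-1})$. Summing proves the limit. The last assertion follows from Theorem 2. ∎

Section V shows that this sequence is optimal for nonuniform $f$ as well.

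## IV. Greedy Sequences

Apart from its steps near the endpoints, a greedy sequence for $U$ also bisects gaps. However, many of its gaps have the same length, and they come due for splitting at the same time. This makes its normalized distortion oscillate.

Define $\rho_p$ by

$$
\rho_p^{\,p+1}=\frac{p^p}{(p+1)^{p+1}}\cdot\frac{(2-2^{-p})^{p+1}}{(1-2^{-p})^{p}} .
$$

**Theorem 4.** For every $p>0$, every greedy sequence for $U$ satisfies

$$
\limsup_{N\to\infty}N^pD_N(a;U)\ \ge\ c_p\left(\frac{1+2\rho_p}{3}\right)^{p+1}\ >\ c_p\kappa_p=S(U).
$$

*Proof.* Let $\psi(y)=qy^p+(1-q)/y$ for $y>0$. This function is strictly convex in $\ln y$, with minimum $\psi(1)=1$. By the weighted arithmetic–geometric mean inequality,

$$
(n^pm)^q=\min_{t>0}\bigl[q\,mt^p+(1-q)\,n/t\bigr]\qquad(n,m>0). \tag{5}
$$

The equation $\psi(y/2)=\psi(y)$ has the solution $y_*=(p/(1-2^{-p}))^q$, and substitution gives $\psi(y_*)=\rho_p$. By strict convexity, $y_*/2<1<y_*$ and $\rho_p>1$.

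The derivatives of $\psi$ at $y_*/2$ and $y_*$ have opposite signs. So there is $\theta\in(0,1)$ for which $\theta\psi(y)+(1-\theta)\psi(y/2)$ is stationary at $y_*$. Convexity in $\ln y$ then gives

$$
\theta\psi(y)+(1-\theta)\psi(y/2)\ge\rho_p\qquad\text{for all }y>0. \tag{6}
$$

*The greedy points.* The first point is $1/2$. The best insertion in a gap between two codepoints is its midpoint, and a longer gap gives a strictly larger reduction. The best insertion in an end interval $[0,e]$ minimizes $\xi^{p+1}/(p+1)+c_p(e-\xi)^{p+1}$, so it is $\xi=e/3$. The right end is symmetric.

The successive reductions are summable and hence tend to zero. An unsplit interval offers a fixed positive reduction, so every interval is eventually split. In particular, $1/6$ and $5/6$ are codepoints from some time on.

After that time, the gaps in $[1/6,5/6]$ have lengths of the form $2^{-i}/3$, and a gap there is split only when it is a longest one there. Eventually they have only two lengths, $g$ and $g/2$, and those of length $g$ are bisected one at a time. Hence there are infinitely many $N$ along which gaps of length $g$ fill a fraction $\theta+o(1)$ of $[1/6,5/6]$, and gaps of length $g/2$ fill the rest.

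*The lower bound.* At such a time, add the endpoints $0$ and $1$, and let $g_1,\ldots,g_{N+1}$ be the gap lengths. Apply (6) to the gaps in $[1/6,5/6]$ and $\psi\ge1$ to the others. By (5),

$$
\Bigl((N+1)^p\sum_ig_i^{p+1}\Bigr)^q=\min_{t>0}\sum_ig_i\,\psi(tg_i)\ \ge\ \tfrac23\rho_p+\tfrac13-o(1).
$$

Since $D_N\ge c_p\sum_ig_i^{p+1}$, the first inequality of the theorem follows.

*Comparison with the optimum.* Let $\ln Y$ be uniform on $[-\ln2,0]$. Then $\mathbf E[Y^{-1}]=1/\ln2$ and $\mathbf E[Y^p]=(1-2^{-p})/(p\ln2)$. By (5),

$$
\kappa_p^q=\min_{t>0}\mathbf E[\psi(tY)]\le\mathbf E[\psi(y_*Y)].
$$

As a function of $\ln y$ on $[\ln(y_*/2),\ln y_*]$, the convex function $\psi$ lies below the broken line joining its endpoint values $\rho_p$ to its minimum value $1$. Its mean is therefore at most $(1+\rho_p)/2$. Since $\rho_p>1$,

$$
\kappa_p^q\le\frac{1+\rho_p}2<\frac{1+2\rho_p}3 . \qquad ∎
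$$

**Example 1.** For the uniform source, the upper limit of the ratio to the unconstrained optimum is as follows.

| Distortion | Best sequence | Any greedy sequence |
|---|---|---|
| $p=1$ | $1.0406\ldots$ | at least $1.082$ |
| $p=2$ | $1.1260\ldots$ (0.52 dB) | at least $1.263$ (over 1 dB) |

## V. Multivariate Quantization Sequences

The usual proof of (2) divides the points among small cubes and treats each $N$ separately. For sequences there is an obstacle. The normalized distortion in each cube may oscillate with $N$, and oscillations in different cubes may cancel. We show that such cancellation can already be arranged within a single cube, so it offers no further gain.

### A. Schedules

It is convenient to replace $N$ by a continuous time parameter.

**Definition 1.** A *schedule* is a nondecreasing family $(\alpha_t)_{t\ge1}$ of nonempty finite sets. Its *normalized size* is $\#\alpha_t/t$, and its *normalized distortion* is $t^sD(\alpha_t;\mu)$.

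Write $\sigma(\mu)=S(\mu)^q$, and let $\|\nu\|$ denote total mass.

**Lemma 5.**

(a) If the normalized size and distortion of a schedule have upper limits at most $n$ and $\delta$, then $S(\mu)\le n^s\delta$. Moreover, $\sigma(\mu)$ is the infimum of the numbers $z$ for which some schedule has both upper limits at most $z$.

(b) The functional $\sigma$ is monotone and finitely subadditive. If $\mu$ has constant density $c$ on a cube $C$ and vanishes elsewhere, then $\sigma(\mu)=c^q\operatorname{vol}(C)\,\sigma(U)$. Here and below, cubes are axis-parallel.

(c) Let $\nu_1,\nu_2,\ldots$ be supported in cubes of sides $h_1,h_2,\ldots$ that have a common point. Then

$$
\sigma\Bigl(\sum_k\nu_k\Bigr)\le C_0\sum_k\bigl(h_k^p\|\nu_k\|\bigr)^q,
$$

where $C_0$ depends only on $d$, $p$ and the norm.

*Proof.* (a) List the points of the schedule in order of appearance. For $n'>n$ and large $N$, the first $N$ points contain $\alpha_{N/n'}$. This gives $S(\mu)\le n^s\delta$, and in particular $\sigma(\mu)\le z$ when $n=\delta=z$. Conversely, if $z>\sigma(\mu)$, some sequence has $\limsup N^sD_N<z^{1+s}$. Its first $\lceil zt\rceil$ points form a schedule with both upper limits at most $z$.

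(b) Monotonicity is immediate. Subadditivity follows from (a) by taking the union of two schedules. Translation and scaling give $S(\mu)=c\operatorname{vol}(C)^{1+s}S(U)$.

(c) Let $z_k=(h_k^p\|\nu_k\|)^q$, and assume $\sum z_k<\infty$. At time $t$, use the common point. In addition, for each $k$ with $z_kt\ge1$, use the vertices of the subdivision of the $k$th cube into $2^{jd}$ subcubes, where $2^{jd}\le z_kt<2^{(j+1)d}$.

These sets increase with $t$ and have at most $1+2^dt\sum z_k$ points. Every point of the $k$th cube is within $Ch_k(z_kt)^{-1/d}$ of the set, for a constant $C$. When $z_kt<1$, this is ensured by the common point. The normalized distortion is thus at most $C^p\sum_k h_k^p\|\nu_k\|z_k^{-s}=C^p\sum_k z_k$. ∎

### B. Averaging over Resolutions

The next lemma converts good performance on average over $\ln t$ into good performance at every large $t$.

**Lemma 6.** Let $\mu$ have constant density on a cube and vanish elsewhere. Let $T=M^d$, where $M\ge2$ is an integer. For any schedule, put

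$$
\bar n=\frac1{\ln T}\int_1^T\frac{\#\alpha_t}{t}\,\frac{dt}t,\qquad
\bar\delta=\frac1{\ln T}\int_1^Tt^sD(\alpha_t;\mu)\,\frac{dt}t .
$$

Then

$$
S(\mu)\le\left(\bar n+\frac{2\,\#\alpha_T}{T\ln T}\right)^{s}\bar\delta .
$$

*Proof.* By scaling, assume $\mu=U$. Put $B=\#\alpha_T/T$.

We first make the schedule periodic. For $t=T^ku$ with $k\ge0$ and $1\le u<T$, divide the unit cube into $T^k$ subcubes of side $M^{-k}$. Place a scaled copy of $\alpha_u$ in each. For every $j<k$, also keep a scaled copy of $\alpha_T$ in each subcube of side $M^{-j}$. This defines a schedule $\gamma_t$.

The kept points number at most $\sum_{j<k}T^j\cdot BT\le2BT^k$. Hence

$$
\frac{\#\gamma_t}t\le n(u):=\frac{\#\alpha_u+2B}u,\qquad
t^sD(\gamma_t;U)\le\delta(u):=u^sD(\alpha_u;U).
$$

Extend $n$ and $\delta$ so that they are invariant under $u\mapsto Tu$. As periodic functions of $\ln u$, they have bounded variation over a period. Their means are at most $\bar n+2B/\ln T$ and $\bar\delta$, respectively.

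We now mix the phases. Cut the unit cube into $J$ equal slabs. Pack the $j$th slab with congruent cubes of volume $v_j=T^{-L-j/J}$, where the integer $L$ is so large that the total uncovered volume is below $\varepsilon$. In each cube of volume $v_j$, use a scaled copy of $\gamma_{v_jt}$ once $v_jt\ge1$.

Such a cube contributes at most $v_jn(v_jt)$ to the normalized size and at most $v_j\delta(v_jt)$ to the normalized distortion. For Lebesgue measure on the covered set, the two totals are therefore at most

$$
\frac1J\sum_{j=1}^Jn(tT^{-j/J})\qquad\text{and}\qquad\frac1J\sum_{j=1}^J\delta(tT^{-j/J}).
$$

These are Riemann sums over one period. They differ from the corresponding means by $O(1/J)$, uniformly in $t$.

Apply Lemma 5(a) to the covered set. By Lemma 5(b) and (c), the uncovered set adds at most $C_0\varepsilon^q$ to $\sigma$. Let $\varepsilon\to0$ and then $J\to\infty$. ∎

### C. A Zador Theorem for Sequences

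**Theorem 7.** For every $d$, every norm, every $p>0$ and every $\mu$ satisfying (M),

$$
S(\mu)=S(U)\,\|f\|_q .
$$

*Proof.* See Appendix B. ∎

**Corollary 8.** For every source on the line satisfying (M),

$$
\inf_a\ \limsup_{N\to\infty}N^pD_N(a;\mu)=\frac{1-2^{-p}}{p\,(p+1)\,2^p\,(\ln2)^{p+1}}\ \|f\|_{1/(p+1)} .
$$

Under the hypotheses of Theorem 3, the companded sequence attains this infimum.

*Proof.* Combine Theorems 3 and 7. ∎

**Example 2.** For a standard Gaussian source and squared error, optimal unconstrained codebooks have $N^2D\to\pi\sqrt3/2\approx2.72$. The optimal constant for sequences is $\kappa_2\,\pi\sqrt3/2\approx3.06$.

## VI. The Cost of Nesting in Higher Dimensions

**Theorem 9.**

(a) For every norm, $\kappa_{d,p}\le\Gamma(2+p/d)$.

(b) For the Euclidean norm, $\kappa_{d,2}>1$ in every dimension.

*Proof.* Part (a) combines Zador's random-coding and sphere bounds [3] with Lemma 6. Let $\omega$ be the volume of the unit ball, and let $\alpha_t$ consist of the first $\lfloor t\rfloor$ terms of an i.i.d. uniform sequence.

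For $x$ inside the cube, $N\omega\operatorname{dist}(x,\alpha_N)^d$ converges in law to a unit exponential variable. Also $\mathbf P(\operatorname{dist}(x,\alpha_N)>r)\le e^{-cNr^d}$ for some $c>0$, uniformly in $x$. By dominated convergence,

$$
N^s\,\mathbf E[D(\alpha_N;U)]\to\Gamma(1+s)\,\omega^{-s}.
$$

Apply Lemma 6 to each realization, take expectations, and let $T\to\infty$. This gives $S(U)\le\Gamma(1+s)\omega^{-s}$.

On the other hand, the points within distance $r$ of any $N$-point set have volume at most $N\omega r^d$. Hence its distortion is at least $\int_0^1(v/(N\omega))^s\,dv$, and $Q_{d,p}\ge\omega^{-s}/(1+s)$. Part (a) follows.

For part (b), see Appendix C. ∎

By Theorems 7 and 9, under squared error no sequence attains Zador's constant for any source satisfying (M) with $f\ne0$. The unavoidable relative loss is $O(1/d)$.

## VII. Summary

Requiring codebooks to be nested multiplies their optimal high-resolution distortion by a factor that does not depend on the source. On the line the factor is given by (1), and for continuous positive densities on an interval it is attained by companding the de Bruijn–Erdős sequence. Greedy sequences fail to attain it even for the uniform source, which settles the question of Luschgy and Pagès. Under squared error the factor exceeds one in every dimension. Its value for $d\ge2$ remains open.

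## Appendix A: Proof of Lemma 1

The cases $\theta\in\{0,\tfrac12,1\}$ are equalities. By symmetry, assume $0<\theta<\tfrac12$. Write

$$
h=h(\theta),\qquad c=\frac h{\ln2},\qquad K=1-\theta^{p+1}-(1-\theta)^{p+1}.
$$

Concavity of the binary entropy gives $2\theta\le c<1$. On $(0,1]$ define

$$
\varphi(t)=\frac{\theta\,\mathbf 1\{t\ge\theta\}+(1-\theta)\,\mathbf 1\{t\ge1-\theta\}}h,\qquad
\chi(t)=\frac{\mathbf 1\{c/2\le t\le c\}}{\ln2}.
$$

Direct integration with respect to $dt/t$ gives

$$
\int\varphi\,\frac{dt}t=\int\chi\,\frac{dt}t=1,\qquad
\int\frac{\varphi}{t}\,\frac{dt}t=\int\frac{\chi}{t}\,\frac{dt}t=\frac1h, \tag{7}
$$

and

$$
\int t^p\varphi\,\frac{dt}t=\frac K{ph},\qquad
\int t^p\chi\,\frac{dt}t=\frac{c^p(1-2^{-p})}{p\ln2}. \tag{8}
$$

Let $t_1=c/2$ and $t_2=\min(c,1-\theta)$, so that $t_1<t_2$. The sign of $\varphi-\chi$ is as follows.

- For $t<t_1$, we have $\chi=0\le\varphi$.
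- For $t_1<t<t_2$, we have $\varphi\le\theta/h\le1/(2\ln2)<\chi$.
- For $t>t_2$, either $\chi=0$, or $\varphi=1/h>1/\ln2$. In both cases $\varphi\ge\chi$.

Let $\ell(t)=b_0+b_1/t$ agree with $t^p$ at $t_1$ and $t_2$. Since $t^p$ is a convex function of $1/t$, the difference $t^p-\ell(t)$ is nonpositive on $[t_1,t_2]$ and nonnegative elsewhere. Thus

$$
\int\bigl(t^p-\ell(t)\bigr)\bigl(\varphi(t)-\chi(t)\bigr)\,\frac{dt}t\ge0 .
$$

By (7), the contribution of $\ell$ vanishes. By (8), what remains is $K\ge(1-2^{-p})c^{p+1}$. ∎

## Appendix B: Proof of Theorem 7

We must show that $\sigma(\mu)=\sigma(U)\int f^q$. Note that $\sigma(U)<\infty$ by Lemma 5(c).

### Step densities

Let $\mu=\sum_i\mu_i$ be a finite sum, where $\mu_i$ has constant positive density on a cube $C_i$ and the cubes have disjoint interiors. By Lemma 5(b),

$$
\sigma(\mu)\le\sum_i\sigma(\mu_i)=\sigma(U)\int f^q .
$$

For the converse, take $z>\sigma(\mu)$ and a schedule $\alpha_t$ whose normalized size and distortion have upper limits at most $z$. Put $\eta_t=t^{-2/(2d-1)}$. Let $W_t^i$ be the set of boundary vertices of the coarsest dyadic subdivision of $C_i$ whose relative mesh is at most $\eta_t$. These sets increase with $t$, and

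$$
\#W_t^i=O\bigl(\eta_t^{-(d-1)}\bigr)=o(t),\qquad t^s\eta_t^p\to0 .
$$

Define $\beta_t^i=(\alpha_t\cap\operatorname{int}C_i)\cup W_t^i$. Let $x\in C_i$. If a nearest point of $\alpha_t$ to $x$ lies outside $\operatorname{int}C_i$, the segment from $x$ to that point meets $\partial C_i$. So in all cases

$$
\operatorname{dist}(x,\beta_t^i)\le\operatorname{dist}(x,\alpha_t)+O(\eta_t).
$$

For every $\varepsilon>0$ there is $C_\varepsilon$ with $(a+b)^p\le(1+\varepsilon)a^p+C_\varepsilon b^p$ for all $a,b\ge0$. It follows that

$$
\limsup_{t\to\infty}\sum_i\frac{\#\beta_t^i}t\le z,\qquad
\limsup_{t\to\infty}\sum_it^sD(\beta_t^i;\mu_i)\le z .
$$

Let $\bar n_i$ and $\bar\delta_i$ be the averages in Lemma 6 for $\beta^i$ and $\mu_i$, and let $T\to\infty$ through $d$th powers. Then $\sum_i\bar n_i\le z+o(1)$ and $\sum_i\bar\delta_i\le z+o(1)$, while $\#\beta_T^i/T$ stays bounded. Lemma 6 and the arithmetic–geometric mean inequality give

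$$
\sigma(\mu_i)\le(\bar n_i+o(1))^{1-q}\,\bar\delta_i^{\,q}\le(1-q)\bar n_i+q\bar\delta_i+o(1).
$$

Summing over $i$ yields $\sum_i\sigma(\mu_i)\le z$. This proves the theorem for step densities.

### Tails

Let $K_m=[-2^m,2^m]^d$, and let $\nu_k$ be the restriction of $\mu$ to $K_{k+1}\setminus K_k$. By (M), $\|\nu_k\|=O(2^{-k(p+\delta)})$. Lemma 5(c) gives

$$
\sigma\bigl(\mu|_{K_m^c}\bigr)=O\Bigl(\sum_{k\ge m}2^{-k\delta q}\Bigr)\to0 .
$$

By Hölder's inequality on each shell, $\int_{K_m^c}f^q$ obeys the same bound.

### Singular parts

Let $\nu$ be a finite singular measure supported in a cube. Given $\varepsilon>0$, there are finitely many disjoint dyadic cubes, of total volume below $\varepsilon$, that carry all but $\varepsilon$ of its mass. Let their sides be $h_i$ and their masses $m_i$. Lemma 5 and Hölder's inequality give

$$
\sigma(\nu)\le C_0\sum_i(h_i^pm_i)^q+O(\varepsilon^q)
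\le C_0\Bigl(\sum_ih_i^d\Bigr)^{1-q}\|\nu\|^q+O(\varepsilon^q).
$$

Letting $\varepsilon\to0$ shows that $\sigma(\nu)=0$.

### The general case

Given $\varepsilon>0$, choose $m$ large. Then choose a step density $g$ on $K_m$ that is close to $f$ in $L^1(K_m)$, and write $\mu_g$ for the measure with density $g$.

Let $\nu$ be the sum of three measures: $\mu|_{K_m^c}$, the singular part of $\mu|_{K_m}$, and the measure with density $|f-g|$ on $K_m$. Then $\mu\le\mu_g+\nu$ and $\mu_g\le\mu+\nu$.

By the preceding estimates and Lemma 5(c), we can arrange that $\sigma(\nu)<\varepsilon$. We can also arrange that $|\int f^q-\int g^q|<\varepsilon$, because

$$
\int_{K_m}|f^q-g^q|\le\operatorname{vol}(K_m)^{1-q}\,\|f-g\|_{L^1(K_m)}^q .
$$

Monotonicity and subadditivity give $|\sigma(\mu)-\sigma(\mu_g)|<\varepsilon$. Since $\sigma(\mu_g)=\sigma(U)\int g^q$, letting $\varepsilon\to0$ completes the proof. ∎

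## Appendix C: Proof of Theorem 9(b)

The idea is that a new point takes away part of the neighboring cells. Moving their codepoints, as in Lloyd's algorithm [14], then gives a further improvement that a sequence cannot use.

Write $Q=Q_{d,2}$ and $\lambda=sQ$, where $s=2/d\le2$. Suppose that $S(U)<Q+\eta$. We show that $\eta$ is bounded below by a positive number depending only on $d$. A constant $\varepsilon\in(0,1/24]$, also depending only on $d$, will be fixed in Step 4.

### Step 1: Normalization

Rescale the unit cube to a cube $\Omega$ of volume $N$, and put

$$
E(\alpha)=\int_\Omega\operatorname{dist}(x,\alpha)^2\,dx,\qquad F(\alpha)=E(\alpha)+\lambda\,\#\alpha .
$$

For all large $N$, every finite set $\gamma$ satisfies

$$
F(\gamma)\ge(Q+\lambda-\eta)N. \tag{9}
$$

Indeed, if $\#\gamma=xN\ge\sqrt N$, then (2) gives $F(\gamma)\ge(1-o(1))\,QN(x^{-s}+sx)$, and $x^{-s}+sx\ge1+s$. If $\#\gamma<\sqrt N$, then (2) shows that $E(\gamma)/N$ tends to infinity uniformly.

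Take a sequence with $\limsup k^sD_k<Q+\eta$. Let $\alpha$ and $\beta$ be its first $N$ and first $\lfloor(1+\varepsilon)N\rfloor$ points, rescaled. For large $N$,

$$
E(\alpha)\le(Q+\eta)N,\qquad E(\beta)\le(Q+\eta)(1+\varepsilon)^{-s}N .
$$

By (9), no set has an $F$-value smaller than $F(\alpha)-2\eta N$, and $E(\alpha)\ge(Q-\eta)N$. Since $1-(1+\varepsilon)^{-s}\ge s\varepsilon(1-2\varepsilon)$, we obtain

$$
E(\alpha)-E(\beta)\ge\lambda\varepsilon(1-2\varepsilon)N-2\eta N .
$$

### Step 2: Removing large holes

Suppose $z\in\Omega$ is farther than $R$ from the current set. Adding $z$ lowers the squared distance by at least $R^2/2$ on $B(z,R/4)\cap\Omega$. Choose $R=R(d)$ so that, for large $N$, this lowers $E$ by at least $2\lambda$.

Add such points to $\alpha$ until none remain. Each addition lowers $F$ by at least $\lambda$, and $F$ can fall by at most $2\eta N$ in total. So at most $2\eta N/\lambda$ points are added, and $E$ falls by at most $4\eta N$.

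Call the enlarged set $\alpha$ again. Every point of $\Omega$ is now within $R$ of $\alpha$, and

$$
F(\gamma)\ge F(\alpha)-2\eta N\qquad\text{for all }\gamma, \tag{10}
$$

$$
E(\alpha)-E(\alpha\cup\beta)\ge\lambda\varepsilon(1-2\varepsilon)N-6\eta N. \tag{11}
$$

### Step 3: Many separated sites have large gain

Define

$$
G(z)=\int_\Omega\bigl(\operatorname{dist}(x,\alpha)^2-|x-z|^2\bigr)_+\,dx .
$$

The integrand is at most $R^2$ and vanishes outside $B(z,R)$. Let $Z=\{z:G(z)\ge\lambda(1-3\varepsilon)\}$, and choose a maximal family $z_1,\ldots,z_K$ in $Z$ with mutual distances greater than $6R$.

The points of $\beta\setminus\alpha$ outside $Z$ together lower $E$ by at most $\lambda\varepsilon(1-3\varepsilon)N$. Those in $Z$ affect only $\bigcup_kB(z_k,7R)$. They therefore lower $E$ by at most $C_1K$, where $C_1=R^2\operatorname{vol}B(0,7R)$. By (11),

$$
C_1K\ge(\lambda\varepsilon^2-6\eta)N. \tag{12}
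$$

### Step 4: Insertion and relaxation

Let $(V_a)_{a\in\alpha}$ be a nearest-point partition of $\Omega$, and put

$$
P_k=\{x\in\Omega:|x-z_k|<\operatorname{dist}(x,\alpha)\},\qquad
A_k=\{a:V_a\cap P_k\ne\emptyset\}.
$$

If $a\in A_k$, then $|a-z_k|\le2R$ and $V_a\subset B(z_k,3R)$. In particular, the sets $A_k$ are disjoint. Let $v_a=a-z_k$ for $a\in A_k$, and $v_a=0$ for all other $a$. Then

$$
\sum_a\operatorname{vol}(V_a)|v_a|^2\le C_2K,\qquad C_2=4R^2\operatorname{vol}B(0,3R).
$$

Fix $\tau=\min\{1,\lambda/(4C_2)\}$ and $\varepsilon=\tau/24$. Consider the two sets

$$
\gamma^+=\{a+\tau v_a:a\in\alpha\}\cup\{z_1,\ldots,z_K\},\qquad
\gamma^-=\{a-\tau v_a:a\in\alpha\}.
$$

To bound $E(\gamma^+)$, assign $P_k$ to $z_k$ and the rest of $V_a$ to $a+\tau v_a$. To bound $E(\gamma^-)$, assign all of $V_a$ to $a-\tau v_a$. Expand the squares and add. The terms linear in $\tau$ cancel outside the sets $P_k$, leaving

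$$
E(\gamma^+)+E(\gamma^-)-2E(\alpha)
\le-\sum_kG(z_k)+2\tau\sum_k\sum_{a\in A_k}\int_{V_a\cap P_k}(x-a)\cdot v_a\,dx+2C_2\tau^2K .
$$

For $x\in V_a\cap P_k$,

$$
2(x-a)\cdot v_a=|x-z_k|^2-|x-a|^2-|v_a|^2\le-\bigl(|x-a|^2-|x-z_k|^2\bigr).
$$

The middle term above is thus at most $-\tau\sum_kG(z_k)$. Including the cost of the $K$ new points,

$$
\begin{aligned}
F(\gamma^+)+F(\gamma^-)-2F(\alpha)
&\le K\bigl[\lambda-(1+\tau)(1-3\varepsilon)\lambda+2C_2\tau^2\bigr]\\
&\le K\bigl[\lambda(6\varepsilon-\tau)+2C_2\tau^2\bigr]\\
&\le-\tfrac14\lambda\tau K .
\end{aligned}
$$

By (10), the left side is at least $-4\eta N$. Hence $K\le16\eta N/(\lambda\tau)$, and (12) gives

$$
\eta\ \ge\ \frac{\lambda\varepsilon^2}{6+16C_1/(\lambda\tau)} .
$$

The right side is positive and depends only on $d$. Therefore $S(U)>Q$. ∎
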